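# Minimal bounded width algebras are minimal Taylor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Brady's structure theorem for bounded width algebras in two ways. We remove the connectivity hypothesis from his coherence theorem, and we prove that every minimal bounded width algebra is a minimal Taylor algebra. We also settle the four conjectures of his paper: the first and fourth are true, and the second and third are false. The counterexample is a simple, non-affine, two-generated minimal Taylor algebra with seven elements, which answers a further open problem.

## 1. Introduction

All algebras are finite and idempotent, and reducts are compared by their clones. An algebra is *minimal bounded width* if it has bounded width and no proper reduct does. *Minimal Taylor* algebras are defined in the same way.

### Previous results

Brady's coherence theorem [7, Theorem 8], inspired by an argument of Bulatov [11], is Theorem A below with an extra hypothesis: every algebra in the variety must be connected through two-element semilattice and majority subalgebras. He deduced that the minimal bounded width algebras can be arranged into a pseudovariety $\mathcal V_{mbw}$ [7, Theorem 9], and he posed four conjectures.

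Barto, Brady, Bulatov, Kozik and Zhuk [2] later developed a stronger theory for minimal Taylor algebras, continued in [10]. In such an algebra:

- a subset closed under a term that is Taylor on it is a subuniverse [2, Proposition 5.3];
- a ternary term acting in a prescribed way on all of Bulatov's edges generates the clone [2, Theorem 5.24];
- if $a\ne b$ generate the algebra and there is no nontrivial abelian quotient, then $a$ or $b$ lies in a proper 3-absorbing subuniverse [2, Theorem 9.16].

This theory does not automatically cover Brady's algebras, because a Taylor reduct of a bounded width algebra can lose bounded width. To my knowledge, minimal bounded width algebras were known to be minimal Taylor only in special cases, such as spirals and majority algebras [7].

Finally, [8, Problem 4.2.2] asks for a simple, non-affine, two-generated minimal Taylor algebra with more than two elements. The recent paper [9] shows that there is none with four elements and leaves the problem open.

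### New results

**Theorem A.** Let $A$ have bounded width. Let $S\subseteq A$ be closed under a set $\mathcal D$ of term operations, and suppose $(S;\mathcal D)$ has bounded width. Then the clone
$$\mathcal C=\{t\in\operatorname{Clo}(A): t\text{ preserves }S,\ t|_S\in\operatorname{Clo}(S;\mathcal D)\}$$
has bounded width.

For the version for locally finite varieties, apply this to $F(x,y)\times\operatorname{Sg}(S)$, where $F(x,y)$ is the free algebra, and use the two-variable identities in (Q1) below.

**Theorem B.** Let $A$ be a nontrivial minimal bounded width algebra. Let $E$ be a two-element majority subalgebra if there is one, and any two-element subalgebra otherwise. Every term operation whose restriction to $E$ is not a projection generates $\operatorname{Clo}(A)$.

Consequently, the minimal bounded width algebras are exactly the minimal Taylor algebras of bounded width.

Thus the whole theory of [2] applies to $\mathcal V_{mbw}$. Moreover, every nontrivial minimal bounded width clone has a largest proper subclone.

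A *partial semilattice* is an idempotent binary operation satisfying $s(x,s(x,y))=s(s(x,y),x)=s(x,y)$.

**Theorem C.** Every bounded width algebra has a partial semilattice term $e$ with the following property. For every $n$ and every family $\mathcal F$ of pairwise intersecting nonempty proper subsets of $\{1,\dots,n\}$, there is a term $h$ such that
$$h(z_1,\dots,z_n)\approx e(x,y)$$
whenever all $z_i\in\{x,y\}$ and $\{i:z_i=x\}\in\mathcal F$.

The case $n=3$ proves [7, Conjecture 1]. Brady obtained such terms without the partial semilattice identities [7, Theorem 6].

**Theorem D** ([7, Conjecture 4]). Two minimal bounded width algebras on the same set with the same binary invariant relations are term equivalent.

**Theorem E.** There is a simple seven-element minimal bounded width algebra $A=\operatorname{Sg}\{a,b\}$ such that $(b,b)\in\operatorname{Sg}\{(a,a),(a,b),(b,a)\}$ and $A\setminus\{b\}$ is not a subuniverse.

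Conjecture 2 of [7] predicts that $\{a,b\}$ is a semilattice subalgebra in this situation, and Conjecture 3 predicts that $A\setminus\{b\}$ is a subuniverse. Both are therefore false. By Theorem B the algebra is minimal Taylor, so it also answers [8, Problem 4.2.2].

## 2. Quoted results

**(Q1)** An algebra has bounded width if and only if no quotient of a subalgebra is nontrivial and abelian. This holds if and only if it has weak near-unanimity terms $w_3,w_4$ with $w_3(x,x,y)\approx w_4(x,x,x,y)$ [4, 13]. Bounded width implies Taylor and passes to the finite members of the generated variety. An abelian Taylor algebra is *affine*: its term operations are the idempotent term operations of a module [12].

**(Q2)** Over a bounded width algebra $A$, every $(2,3)$-minimal instance with nonempty constraints has a solution [1]. In particular, two subuniverses of $A^3$ with the same nonempty binary projections intersect.

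**(Q3)** An algebra $A$ is Taylor if and only if it has a cyclic term, and then it has one of every prime arity greater than $|A|$. If a Taylor algebra $A$ has no proper absorbing subuniverse, then $A^2$ is its only linked subdirect binary relation [3].

**(Q4)** For every binary term $t$, some $t$-expression containing both variables is a partial semilattice [7, Lemma 1].

**(Q5)** An idempotent operation $g$ satisfying
$$g(x,x,y)=g(x,y,x)=g(y,x,x)=:f(x,y),\qquad f(f(x,y),f(y,x))=f(x,y)\tag{1}$$
generates a bounded width clone. Every minimal bounded width algebra has such a term for which $F(x,y)$ contains a directed path of two-element semilattice subalgebras from $x$ to $f(x,y)$. See [7, Corollary 3] and [7, Corollary 5] with its proof. Every bounded width algebra has a minimal bounded width reduct [7].

**(Q6)** Let $s$ be a partial semilattice. Let $X_1,X_2,X_3$ be finite sets closed under $s$ and strongly connected under the relation $s(u,v)=v$. An $s$-closed subset of $X_1\times X_2\times X_3$ with full binary projections is the whole product (Bulatov; see [7, Corollary 2]).

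We also use two facts from Post's lattice. A two-element bounded width algebra has a semilattice or majority term. The clones of the two-element semilattice and majority algebra are generated by each of their non-projections.

For a binary relation $T$, write $T(u)=\{v:(u,v)\in T\}$ and $T(K)=\bigcup_{u\in K}T(u)$.

## 3. Proof of Theorem A

Let $A'=(A;\mathcal C)$. Idempotence gives the following observation.

> $(*)$ If $t_1,\dots,t_k\in\mathcal C$ agree on $S$ and $r\in\operatorname{Clo}(A)$, then $r(t_1,\dots,t_k)$ belongs to $\mathcal C$ and agrees with them on $S$.

As in the introduction of [7], $A'$ is Taylor. Indeed, take a prime $p>|A|$ and a $p$-ary $\mathcal D$-term that is cyclic on $S$. Apply a cyclic term of $A$ to its $p$ cyclic shifts. The result is cyclic and lies in $\mathcal C$ by $(*)$.

Suppose $A'$ does not have bounded width. Choose a smallest subalgebra $L\le A'$ with a nontrivial affine quotient $L/\eta$. By minimality, every proper subuniverse of $L$ lies in one $\eta$-class. Hence $\eta$ is the largest proper congruence of $L$. Also $L$ has no proper absorbing subuniverse, since a nontrivial affine algebra has no absorbing singleton.

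**Claim 1.** *If $T\le L^2$ maps onto $(L/\eta)^2$, then $T=L^2$.*

Both projections of $T$ meet every $\eta$-class, so $T$ is subdirect. If it is not linked, it induces an isomorphism $L/\lambda_1\to L/\lambda_2$ for proper congruences $\lambda_1,\lambda_2$. This isomorphism matches the largest proper congruences $\eta/\lambda_1$ and $\eta/\lambda_2$. Then $T$ is a bijection modulo $\eta$, a contradiction. So $T$ is linked, and (Q3) applies.

**Claim 2.** *Every nonempty $\rho\le L^k$ contains a set $\rho^*$ that is invariant under all of $\operatorname{Clo}(A)$ and has the same image in $(L/\eta)^k$ as $\rho$.*

List $\rho=\{r_1,\dots,r_n\}$ and let $N$ be its image. Let $D$ be the $\mathcal C$-algebra of restrictions to $S$ of the $n$-ary members of $\mathcal C$. It is a subpower of $(S;\mathcal C)$, so it has bounded width. Consider the subdirect subalgebra
$$G=\{(t|_S,\ t(r_1,\dots,r_n)/\eta):t\in\mathcal C\text{ is }n\text{-ary}\}\le D\times N.$$
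Each fibre $G(d)$ is a coset of a submodule $N_d$. If $\mu\in\mathcal C$ acts as $x-y+z$ on $L/\eta$, then $N_{\mu(d,d',d')}\supseteq N_d+N_{d'}$. So some $N_{d_0}$ contains every $N_d$.

The map $d\mapsto G(d)+N_{d_0}$ is then a homomorphism from $D$ onto the affine algebra $N/N_{d_0}$. This algebra must be trivial, so $G(d_0)=N$. By $(*)$, the set
$$\rho^*=\{t(r_1,\dots,r_n):t\in\mathcal C,\ t|_S=d_0\}$$
is as required.

To finish, choose $c\ne0$ in the module $L/\eta$. Apply Claim 2 to the relations on $L$ defined modulo $\eta$ by $x+y+z=0$ and by $x+y+z=c$. We obtain two disjoint subuniverses of $A^3$. By Claim 1, all their binary projections equal $L^2$. This contradicts (Q2). ∎

## 4. Edges, ideals and absorption

In Sections 4–7, $A$ is a nontrivial minimal bounded width algebra and $f,g$ are as in (Q5). By minimality, $g$ generates $\operatorname{Clo}(A)$. Unless stated otherwise, other algebras are finite members of the variety generated by $A$.

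Theorem A, applied to $A\times B$, gives the **closure principle**: a subset of $B$ that is closed under some terms and has bounded width under them is a subuniverse.

Define three reflexive relations:

- $x\to y$ if $f(x,y)=f(y,x)=y$;
- $x\sim y$ if $f(x,y)=x$ and $f(y,x)=y$;
- $x\Rightarrow y$ if $x\to y$ or $x\sim y$.

By (1), the two-element subalgebras are exactly the semilattice pairs $x\to y$ and the majority pairs $x\sim y$. Homomorphisms preserve these relations, and $\to$ is computed coordinatewise in products. A star denotes reachability. We have
$$x\Rightarrow y\quad\text{implies}\quad f(y,x)=y,\tag{2}$$
$$x\to^*f(x,y)\sim f(y,x)\quad\text{inside }\operatorname{Sg}\{x,y\}.\tag{3}$$
In particular, $f(x,y)$ is $\Rightarrow$-reachable from both arguments. Also, every nontrivial algebra has a two-element subalgebra, so $g$ depends on all three variables.

Fix a partial semilattice $s$ obtained from $f$ by (Q4). The closure principle gives $x\to s(x,y)$, and $x\to y$ holds exactly when $s(x,y)=y$. Hence arrows **lift** along homomorphisms: if $\varphi(x)\to\varphi(y)$, then $x\to s(x,y)$ and $\varphi(s(x,y))=\varphi(y)$.

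A *maximal component* of $B$ is a strongly connected component of $\to$ with no outgoing arrow. Let $\max B$ be the union of these. By lifting, a surjective homomorphism $B\to B'$ maps $\max B$ onto $\max B'$.

An *ideal* is a nonempty subset $K$ closed under $\Rightarrow$. By (3), $f(K,B)\cup f(B,K)\subseteq K$, and therefore $K\supseteq\max B$. There is a smallest ideal $M(B)$. It consists of the elements that are $\Rightarrow$-reachable from every element, and it is nonempty by (3).

The next lemma uses Brady's preparation construction [7, Lemma 2].

**Lemma 4.1.** For every binary term $t$, the clone of $A$ is generated by two operations of the form $w(u_1,\dots,u_n)$, where $w$ is a term and each $u_i$ is a $t$-expression containing all of $x_1,\dots,x_n$.

*Proof.* Obtain a partial semilattice $q$ from $t$ by (Q4). Put $q_1=x_1$ and $q_n=q(q_{n-1},q(x_1,x_n))$. By induction, $q_n(z_1,\dots,z_n)=q(x,y)$ whenever $z_1=x$ and $\{z_1,\dots,z_n\}=\{x,y\}$.

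For $n=3,4$, apply $w_n$ from (Q1) to the cyclic shifts of $q_n$, the $i$th shift starting with $x_i$. The resulting terms still satisfy the identities in (Q1). By minimality they generate the clone. ∎

The next two lemmas are analogues of [2, Theorems 5.7 and 5.10]. They need separate proofs, since we do not yet know that $A$ is minimal Taylor.

**Lemma 4.2.** Let $K$ be an ideal of $B$. If a term depends on its $i$th variable in $A$, then its value in $B$ lies in $K$ whenever its $i$th argument does.

*Proof.* Let $\mathcal U$ be the set of binary terms $t$ with $x\to^*t(x,y)$ in $F(x,y)$, and put $h(x,y,z)=f(g(x,y,z),x)$.

By (3) in $F(x,y)$, every $\mathcal U$-closed subset of $A$ is connected through two-element subalgebras of $A$. On each of these, either $f\in\mathcal U$ is a semilattice operation or $h$ is a majority operation. So every nontrivial quotient of a subalgebra of $(A;\mathcal U,h)$ has a nonabelian two-element subalgebra. By (Q1) and minimality, $\mathcal U\cup\{h\}$ generates $\operatorname{Clo}(A)$.

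All these operations preserve $K$, so $K$ is a subuniverse. Hence the generators in Lemma 4.1, with $t=f$, take a value in $K$ whenever one argument lies in $K$. The statement follows by induction on expressions in these generators. ∎

From now on, a nonempty $C\subseteq B$ is called *absorbing* if $g$ maps every triple with two entries in $C$ into $C$. Absorbing sets are subuniverses and are closed under $\to$. Their images and preimages under surjective homomorphisms are absorbing. Ideals are absorbing by Lemma 4.2.

**Lemma 4.3.** A nonempty $C\subseteq B$ is absorbing if and only if $(C\times B)\cup(B\times C)$ is a subuniverse. In that case, let $t$ be any ternary term that depends on all its variables in $A$ and is the majority operation on all majority pairs of $B$. Then $t$ maps every triple with two entries in $C$ into $C$.

*Proof.* If $C$ is absorbing, the relation is closed under $g$ by the pigeonhole principle. Now assume the relation is a subuniverse. It suffices to prove the assertion about $t$, since it applies to $g$.

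If $c\in C$ and $c\to u$, then $f((c,u),(u,c))=(u,u)$, so $u\in C$. If $C$ is an ideal, use Lemma 4.2. Otherwise there is a majority pair $c_0\sim u$ with $c_0\in C$ and $u\notin C$. For $c,c'\in C$ and $z\in B$, the relation contains
$$t((c,u),(c',u),(z,c_0))=(t(c,c',z),u).$$
So $t(c,c',z)\in C$. The other positions are treated in the same way. ∎

**Lemma 4.4.** Let $T\le B\times B'$ be subdirect. If $T(l)=B'$ and $l\Rightarrow u$, then $T(u)$ is absorbing in $B'$.

*Proof.* Apply $g$, in any order, to $(u,v),(u,v'),(l,z)$ with $v,v'\in T(u)$ and $z\in B'$, and use (2). ∎

## 5. The box lemma and Theorem C

The following lemma extends (Q6) from maximal components to everything reachable from them.

**Lemma 5.1.** Let $X$ be a maximal component of $B$. Let $X\subseteq W\subseteq B$, and suppose every element of $W$ is reachable from $X$ by a $\Rightarrow$-path inside $W$. If $N\ge2$ and every binary projection of $R\le B^N$ contains $W^2$, then $W^N\subseteq R$.

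*Proof.* By induction, assume that $N\ge3$ and that every projection to $N-1$ coordinates contains $W^{N-1}$.

First we show $X^N\subseteq R$. Fix $x\in X$. For $i=1,2,3$, choose a tuple of $R$ equal to $x$ outside coordinate $i$. By (3), applying $g$ to these gives a member of $R_0=R\cap X^N$. By lifting, each projection of $R_0$ to $N-1$ coordinates is closed under $\to$, so it equals $X^{N-1}$. Now (Q6), applied to $X\times X\times X^{N-2}$, gives $R_0=X^N$.

For $u\in W^N$, we prove $u\in R$ by induction on the sum of the distances in $W$ from $X$ to the entries of $u$. We may assume that $I=\{i:u_i\notin X\}$ is nonempty. For each $i$, choose $u^{(i)}\in R$ agreeing with $u$ outside coordinate $i$. When $i\in I$, the induction hypothesis lets us take its $i$th entry to be the predecessor of $u_i$ on a shortest path.

By (2) and (3), $g(u^{(1)},u^{(2)},u^{(3)})$ agrees with $u$ on $I$ and has its other entries in $X$. Thus
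$$Y=\{y\in X^{I^c}:(u_I,y)\in R\}$$
is nonempty. Let $u'_I$ be $u_I$ with one entry replaced by its predecessor. By induction, $(u'_I,y')\in R$ for every $y'\in X^{I^c}$. If $y\in Y$ and $y\to y'$, then
$$(u_I,y')=f((u_I,y),(u'_I,y'))\in R.$$
Since $X^{I^c}$ is strongly connected, $Y=X^{I^c}$. Hence $u\in R$. ∎

**Proof of Theorem C.** Pass to a minimal bounded width reduct and let $B=F(x,y)$. Put $V=\{v:x\to^*v\}$ and $U=\operatorname{Sg}(V)$. Choose a maximal component $X\subseteq V$. Let $W$ consist of the elements reachable from $X$ by $\Rightarrow$-paths inside $U$. Then $W\subseteq M(B)\cap U$.

We claim that any $T\le B^2$ containing $B\times\{x\}$ and some $\{c\}\times B$ contains $W^2$. The set $Z=\{w:V\subseteq T(w)\}$ contains $c$. Suppose $w'\in Z$ and $w'\Rightarrow w$. We have $(w,x)\in T$. If $(w,v)\in T$ with $v\in V$ and $v\to v'$, then
$$(w,v')=f((w,v),(w',v'))\in T.$$
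So $w\in Z$. Thus $Z$ is an ideal. Since each $T(w)$ is a subuniverse, $M(B)\times U\subseteq T$, proving the claim.

Let $R\le B^{\mathcal F}$ be generated by $r_1,\dots,r_n$, where $r_i(I)=x$ if $i\in I$ and $r_i(I)=y$ otherwise. It is subdirect. Take distinct $I,J\in\mathcal F$, named so that $J\not\subseteq I$. The projection to $(I,J)$ contains $(x,x)$, $(y,x)$, and $(c,y)$ for some $c\in\{x,y\}$. By the claim it contains $W^2$. Lemma 5.1 gives $W^{\mathcal F}\subseteq R$.

Choose $u\in X$ and put $e=s(x,u)$. Since $s$ is an $f$-expression containing its second variable, (3) gives $e\in W$. So the constant tuple $e$ equals $h(r_1,\dots,r_n)$ for some term $h$. These are the required identities.

Finally, $x\to e$. Write $e$ as a $g$-expression containing $x$. If $y$ does not occur, then $e=x$, which is a partial semilattice. If $y$ occurs, then $e$ acts as the join on the semilattice $\{x,e(x,y)\}$, which again gives the partial semilattice identities. ∎

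## 6. Proof of Theorem B

We first prove the analogue of [2, Theorem 9.16] for minimal bounded width algebras.

**Proposition 6.1.** If $B=\operatorname{Sg}\{a,b\}$ and $a\ne b$, then $a$ or $b$ lies in a proper absorbing subset of $B$.

*Proof.* Suppose not. The assumption passes to nontrivial quotients, so we may assume $B$ is simple. Every two-element algebra in our variety has an absorbing singleton, so $\{a,b\}$ is not a subuniverse. By the closure principle, no term is a semilattice or majority operation on $\{a,b\}$.

The relation $Q=\operatorname{Sg}\{(a,b),(b,a)\}$ is symmetric and subdirect, and it does not contain $(b,b)$. Call a nonempty $K\subseteq B$ *good* if, for each $c\in\{a,b\}$, the operation $g$ maps every triple from $K\cup\{c\}$ with an entry in $K$ into $K$.

*Step 1: a good set $K$ with $Q\cap K^2\ne\emptyset$ equals $B$.*

If $a\in K$, then $K\cup\{b\}$ is a subuniverse, so it is $B$. Then $K$ is absorbing and contains $a$, so $K=B$. The case $b\in K$ is symmetric.

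Suppose $a,b\notin K$, and put $S=K\cup\{a,b\}$. Choose a term $t$ with $t(a,b),t(b,a)\in K$. As a $g$-expression, $t$ contains both variables. So it maps every pair from $S$, except $(a,a)$ and $(b,b)$, into $K$.

The generators in Lemma 4.1 therefore map every tuple from $S$, except the constant tuples $a$ and $b$, into $K$. Hence $S$ is a subuniverse, so $S=B$, and $g$ has the same property. Then $K\cup\{a\}$ is a proper absorbing set, a contradiction.

*Step 2: $B$ has no proper ideal.*

An ideal $K$ is good by Lemma 4.2. If $k\in K$ and $(k,z)\in Q$, then $f((k,z),(z,k))\in Q\cap K^2$. Apply Step 1.

Since $B$ is simple, $Q$ is either the graph of an automorphism swapping $a$ and $b$, or it is linked.

*Step 3: $Q$ is not the graph of an automorphism.*

Let $P=\operatorname{Sg}\{(a,a),(a,b),(b,a)\}$. Then $P(a)=B$, and $a\in P(u)$ for every $u$. By Lemma 4.4, $\{u:P(u)=B\}$ is an ideal. So $P=B^2$.

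By Step 2, Lemma 5.1 applies with $W=B$, and it gives
$$\operatorname{Sg}\{(b,a,a),(a,b,a),(a,a,b)\}=B^3.$$
Thus some term satisfies $m(b,a,a)=m(a,b,a)=m(a,a,b)=a$. An automorphism swapping $a,b$ would make $m$ a majority operation on $\{a,b\}$.

*Step 4: $Q$ is not linked.*

Otherwise, let $k$ be least such that the relational power $Q^{\circ k}$ equals $B^2$. Then $k\ge2$. The symmetric relation $T=Q^{\circ(k-1)}$ is proper, and $T\circ T=B^2$. Hence
$$L=T(a)\cap T(b)=\{l:T(l)=B\}$$
is nonempty and proper.

Suppose $l\in L$, $l\Rightarrow u$ and $u\in T(a)$. Then $T(u)$ is absorbing and contains $a$, so $u\in L$. Thus $L$ is an ideal of the subalgebra $T(a)$, and likewise of $T(b)$. Each of $a,b$ lies in one of these two subalgebras. By Lemma 4.2, $L$ is good.

If $K$ is good, so is $Q(K)$. To see this, lift elements of $Q(K)$ to pairs in $Q$ with first entry in $K$, lift $a$ to $(b,a)$ and $b$ to $(a,b)$, and apply $g$.

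The sequence $L,Q(L),Q(Q(L)),\dots$ reaches $B$. Its last proper member $K$ is good and has $Q(K)=B$, so $Q\cap K^2\ne\emptyset$. This contradicts Step 1. ∎

**Proof of Theorem B.** An operation that is not a projection on $E$ generates a ternary $t$ with $t|_E=g|_E$. This $t$ depends on all its variables. It is the majority operation on all majority pairs, since these are isomorphic to one another. By minimality, it suffices to show that $(A;t)$ has bounded width.

Suppose instead that a subalgebra $S$ of $(A;t)$ has a nontrivial abelian quotient $S/\theta$. Choose $a,b\in S$ in different classes with $B=\operatorname{Sg}_A\{a,b\}$ as small as possible. By Proposition 6.1, we may assume that $a$ lies in a proper absorbing subset $C$ of $B$.

By Lemma 4.3, the elements $t(b,a,a)$, $t(a,b,a)$ and $t(a,a,b)$ lie in $C\cap S$. Each generates with $a$ a subalgebra smaller than $B$, so each is $\theta$-related to $a$.

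By the term condition in the abelian algebra $S/\theta$, replacing $a$ by $b$ in one argument of $t$ therefore never changes its value modulo $\theta$. Hence $b=t(b,b,b)\mathrel\theta t(a,a,a)=a$, a contradiction.

A Taylor reduct cannot act by projections on $E$, so $A$ is minimal Taylor. Conversely, bounded width implies Taylor, so a minimal Taylor algebra of bounded width is minimal bounded width. ∎

## 7. Proof of Theorem D

We shrink two relations, invariant under different algebras, while keeping their binary projections equal. The reductions are modelled on those used by Bulatov and Zhuk for solving constraint problems; see [2].

**Lemma 7.1.** Let $K$ be absorbing in $S\le B_1\times B_2$. Then
$$\max K=(\pi_1K\times\pi_2K)\cap\max S.$$

*Proof.* Since $K$ is closed under $\to$, it suffices to show that every $(u,v)\in S\cap(\pi_1K\times\pi_2K)$ has a $\to$-path into $K$.

Choose $(u,v')\in K$, and put $v_1=f(v,v')$ and $v_2=f(v',v)$. Then $(u,v)\to^*(u,v_1)$ in $S$, and $(u,v_2)\in K$.

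Since $\pi_2K$ is absorbing in $\pi_2S$, there is some $(u',v_1)\in K$. Put $u_1=f(u,u')$ and $u_2=f(u',u)$. Then $(u,v_1)\to^*(u_1,v_1)$ in $S$, and $K$ contains
$$(u_2,v_1)=f((u',v_1),(u,v_1)),\qquad (u_1,v_2)=f((u,v_2),(u',v_1)).$$
As $u_1\sim u_2$ and $v_1\sim v_2$, we get
$$(u_1,v_1)=g((u_1,v_1),(u_2,v_1),(u_1,v_2))\in K.\qquad∎$$

**Lemma 7.2.** Let $D$ be nontrivial and simple, with no proper absorbing subset.

(a) A subdirect $T\le B\times D$ is the graph of a function $B\to D$ or contains $M(B)\times D$.

(b) Let $T\le B_1\times B_2\times D$ be subdirect. If the last coordinate is a function of neither the first alone nor the second alone, then $M(\pi_{12}T)\times D\subseteq T$.

*Proof.* (a) Note that $M(D)=D$. First suppose that any two elements of $D$ have a common $T$-neighbour. Apply Lemma 5.1, with $W=D$, to the relation of all $|D|$-tuples having a common neighbour. This gives an $l$ with $T(l)=D$. By Lemma 4.4 such elements form an ideal, so $M(B)\times D\subseteq T$.

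In general, let $\rho\le D^2$ be the relation of having a common neighbour. If $T$ is not the graph of a function, simplicity shows that some relational power of $\rho$ is full. By the case just proved, $\rho^{\circ2m}=D^2$ implies $\rho^{\circ m}=D^2$. So $\rho=D^2$, and the first case applies.

(b) There are distinct $d\to d'$ in $D$. Otherwise (3) would make $g$ a majority operation on $D$, and singletons would be absorbing.

By (a), the projections of $T$ to $B_i\times D$ contain $M(B_i)\times D$. Take two tuples ending in $d$, one with first entry in $M(B_1)$ and one with second entry in $M(B_2)$. Applying $f$ gives $(u,v,d)\in T$ with $u\in M(B_1)$ and $v\in M(B_2)$.

Apply $s$ to $(u,v,d)$ and a tuple $(*,v,d')\in T$. This gives $(u',v,d')\in T$ with $u\to u'$, so $u'\in M(B_1)$. Apply $s$ to $(u,v,d)$ and a tuple $(u',*,d)\in T$. This gives $(u',v',d)\in T$ with $v\to v'$. Then also
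$$(u',v',d')=f((u',v,d'),(u',v',d))\in T.$$
So the last coordinate is not a function of the first two. Apply (a) with $B=\pi_{12}T$. ∎

**Proof of Theorem D.** Let $A_1,A_2$ be the two algebras, on a set $A$ with $|A|>1$. They have the same subuniverses. These have the same congruences and, by Lemma 4.3, the same absorbing subsets.

For distinct $x,y$, we have $x\to y$ exactly when $\{x,y\}$ is a subuniverse in which $\{x\}$ is not absorbing. So $\to$ is the same for both algebras, on $A$ and on its powers.

Call nonempty relations $R_i\le A_i^N$ ($i=1,2$) *matched* if their unary and binary projections agree. For $R\le A_i^N$, put $R^\sharp=\operatorname{Sg}(\max R)$. Then
$$\pi_{jk}R^\sharp=\operatorname{Sg}(\max\pi_{jk}R),\tag{4}$$
and generation in $A^2$ is the same for both algebras.

**Claim.** Let $R_1,R_2$ be matched and let $B=\pi_\ell R_1$. Suppose that either

1. $C$ is absorbing in $B$, or
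2. $B$ has no proper absorbing subset, and $C$ is a class of a maximal congruence $\theta$ of $B$.

Put $R_i'=\{r\in R_i:r_\ell\in C\}$. Then $(R_1')^\sharp$ and $(R_2')^\sharp$ are matched.

Put $S=\pi_{jk}R_i$ and $K_i=\pi_{jk}R'_i$. By (4), we need $\max K_1=\max K_2$.

In case 1, $K_i$ is absorbing in $S$. Its unary projections are determined by the binary projections of $R_i$, so Lemma 7.1 applies.

In case 2, suppose first that $r_\ell/\theta$ is a function of $r_j$ or of $r_k$. This condition and the function depend only on binary projections, so $K_1=K_2$. Otherwise Lemma 7.2(b) gives $M(S)\subseteq K_i\subseteq S$. Since $M(S)$ is an ideal of both, $\max K_i=\max S$. This proves the claim.

Now let $R_i\le A_i^{A^3}$ be the set of ternary term operations of $A_i$. Both are generated by the three projections, so they are matched. Replace them by the $R_i^\sharp$, which are matched by (4).

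Choose $E=\{p,q\}$ as in Theorem B; the same choice works for both algebras. Consider the three coordinates $(q,p,p)$, $(p,q,p)$ and $(p,p,q)$. We arrange that every remaining operation takes the same value at all three.

If $E$ is a semilattice, this already holds, since all three values are its top element. If $E$ is a majority pair, apply the claim to these coordinates in turn with $C=\{p\}$. This is possible because $R_1$ always retains an operation with value $p$ at all three. Initially the term $g$ of $A_1$ is one, and moving along $\to$ to a maximal element does not change these values.

Keep applying the claim with $C\ne B$ while some unary projection $B$ has more than one element. The process ends with $R_1=R_2=\{t\}$. This $t$ is a term operation of both algebras and is not a projection on $E$. By Theorem B, it generates both clones. ∎

## 8. Proof of Theorem E

### The construction

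We define a symmetric idempotent ternary operation $g_0$ on $A=\{a,b,0,1,2,3,4\}$ by specifying it on several blocks.

- **The block $U=\{1,2,b,0\}$.** If two arguments lie in $\{1,2\}$, the value is $2$, except that $g_0(1,1,1)=g_0(1,1,0)=1$. If two lie in $\{b,0\}$, the value is $0$, except that $g_0(b,b,b)=g_0(b,b,2)=b$. This is the third algebra of [7, Figure 3]. It has the automorphism $\sigma=(1\ b)(2\ 0)$.
- **Four blocks $(x,y,z)$**, namely $(a,1,0)$, $(a,3,2)$, $(3,4,1)$ and $(4,b,2)$. A nonconstant triple from $\{x,y,z\}$ has value $z$ if two arguments are $z$, and value $y$ otherwise.
- **Two semilattices**, $\{3,b\}$ with top $b$ and $\{4,a\}$ with top $a$. Here $g_0$ is the join.

Every other nonconstant triple has value $0$.

The only overlaps of size greater than one are $\{1,0\}$ and $\{b,2\}$, where both definitions give the majority operation. Put $f_0(x,y)=g_0(x,x,y)$. Each set $\{f_0(x,y),f_0(y,x)\}$ is a singleton or a majority pair, so (1) holds. Thus $(A;g_0)$ has bounded width.

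The relation
$$J=\{(a,1),(1,1),(0,0),(0,b),(b,b)\}\cup(A\times\{2\})$$
is invariant. To check this, let $(v,w)$ be the value of $g_0$ on three of its members.

- If $w=2$, there is nothing to prove.
- If $w=1$, the second entries are $1,1,1$ or a permutation of $1,1,0$. The first entries lie in $\{a,1,0\}$ with at most one $0$, so $v\in\{a,1\}$.
- If $w\in\{b,0\}$, two first entries lie in $\{b,0\}$. Then $v=0$, unless the first entries are a permutation of $b,b,z$ with $z\in\{b,2,3,4\}$. In that case $v=b$ and all second entries lie in $\{b,2\}$, so $w=b$.

From now on, let $A$ denote any minimal bounded width reduct of $(A;g_0)$, with terms $f,g$ as in (Q5). The two-element subalgebras of $(A;g_0)$ keep their clones in $A$.

### Generation

*In each block $(x,y,z)$, the elements $x,z$ generate $y$.* Under $g_0$, the partitions $\{x\}\mid\{y,z\}$ and $\{x,y\}\mid\{z\}$ give a semilattice quotient and a majority quotient. If $\{x,z\}$ were a subuniverse of $A$, its operations would belong to both two-element clones. They would then be projections, contradicting bounded width.

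*The elements $1,b$ generate $U$.* Since $\operatorname{Sg}\{1,b\}$ is $\sigma$-invariant, it suffices to exclude semilattice and majority terms on $\{1,b\}$. The automorphism $\sigma$ excludes the former.

For the latter, let $H\subseteq U^3$ consist of the permutations of $(1,1,b)$ and all triples with at least two entries in $\{1,2\}$ and at least one entry $2$. A value of $g_0$ on $H$ has two entries in $\{1,2\}$. If it has no entry $2$, we may assume it begins with $1,1$. Then the first two entries of each input lie in $\{1,0\}$, so each input ends in $b$ or $2$. The value is therefore $(1,1,b)$. So $H$ is invariant. It omits $(1,1,1)$, which excludes a majority term on $\{1,b\}$.

It follows that $\operatorname{Sg}\{(a,1),(b,b)\}\subseteq J$ contains a pair with second entry $0$. That pair is $(0,0)$, so $0\in\operatorname{Sg}\{a,b\}$. We also have
$$1\in\operatorname{Sg}\{a,0\},\quad 2\in\operatorname{Sg}\{1,b\},\quad 3\in\operatorname{Sg}\{a,2\},\quad 4\in\operatorname{Sg}\{3,1\},\quad b\in\operatorname{Sg}\{4,2\}.$$
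Hence $A=\operatorname{Sg}\{a,b\}$, and $A\setminus\{b\}$ is not a subuniverse.

The symmetric relation $P=\operatorname{Sg}\{(a,a),(a,b),(b,a)\}$ contains $\{a\}\times A$. Since $a\to3\to b$, it contains in turn
$$f((a,3),(3,a))=(3,3),\qquad f((3,3),(b,a))=(b,3),\qquad f((b,3),(3,b))=(b,b).$$

### Simplicity

First, $f=f_0$ on every pair other than $\{a,b\}$. This is clear on two-element subalgebras. In a block $(x,y,z)$, (3) forces $f(z,x)=z$ and $f(x,z)=y$. In $U$, (3) and $\sigma$ force $f(1,b)=2$ and $f(b,1)=0$.

A nontrivial class of a congruence $\theta$ contains a two-element subalgebra. There are fifteen of these. Write $uv$ for $\{u,v\}$. The following unary polynomials lead from each of the other fourteen to $12$.

| Polynomial | Images of pairs |
|---|---|
| $f(\cdot,1)$ | $a3,\ a4\mapsto14$ |
| $f(\cdot,2)$ | $14\mapsto b2$; $a1\mapsto23$; $34\mapsto b3$; $01\mapsto02$ |
| $f(\cdot,0)$ | $b2\mapsto02$ |
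| $f(b,\cdot)$ | $02,\ 03,\ 04\mapsto b0$ |
| $f(1,\cdot)$ | $b0,\ b3,\ b4,\ 23\mapsto12$ |

So $1\mathrel\theta2$. Their class contains $f(a,2)=3$, because $f(a,1)=1$. Being a subuniverse, it then contains $4$ and $b$. Finally it contains $f(a,4)=a$. So the class is all of $A$, and $A$ is simple. ∎

## References

1. L. Barto, *The collapse of the bounded width hierarchy*, J. Logic Comput. 26 (2016), 923–943.
2. L. Barto, Z. Brady, A. Bulatov, M. Kozik, D. Zhuk, *Unifying the three algebraic approaches to the CSP via minimal Taylor algebras*, TheoretiCS 3 (2024), article 14.
3. L. Barto, M. Kozik, *Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem*, Log. Methods Comput. Sci. 8(1) (2012).
4. L. Barto, M. Kozik, *Constraint satisfaction problems solvable by local consistency methods*, J. ACM 61 (2014), article 3.
5. A. Bulatov, *Bounded relational width*, manuscript, 2009. (Original source of (Q6) and of the connectivity result behind (Q5).)
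6. E. Post, *The two-valued iterative systems of mathematical logic*, Princeton University Press, 1941.
7. Z. Brady, *Examples, counterexamples, and structure in bounded width algebras*, arXiv:1909.05901.
8. Z. Brady, *Notes on CSPs and polymorphisms*, arXiv:2210.07383.
9. Z. Brady, P. Đapić, V. Đinović, P. Marković, A. Prokić, V. Toljić, V. Uljarević, *On 2-generated minimal Taylor algebras of size 4*, arXiv:2604.05214.
10. Z. Brady, P. Đapić, P. Marković, A. Prokić, V. Uljarević, *The colored edge theory of A. Bulatov and binary absorption in minimal Taylor algebras*, arXiv:2604.05231.
11. A. Bulatov, *Graphs of finite algebras, edges, and connectivity*, arXiv:1601.07403.
12. D. Hobby, R. McKenzie, *The structure of finite algebras*, Contemp. Math. 76, AMS, 1988.
13. M. Kozik, A. Krokhin, M. Valeriote, R. Willard, *Characterizations of several Maltsev conditions*, Algebra Universalis 73 (2015), 205–224.
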